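\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\operatorname{N}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{propd}{Proposition D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

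\title{Newton-Okounkov bodies on fiber bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Newton-Okounkov bodies on fiber bundles with reductive structure group over a curve, in any characteristic and for every flag whose first member is a fiber. For flags fixed by a Borel subgroup the answer is linear, and it extends Montero's formula for linear flags on projective bundles. We also determine exactly the structure groups for which our formula holds, and the projective bundles on which the bodies remain polytopes when the flag is no longer linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a vector bundle of rank $r\geq 2$ on a smooth projective curve $C$ over an algebraically closed field $k$. Write $\xi$ for the tautological class on $\PP(E)$ and $f$ for the class of a fiber. Let $\sigma_1\geq\cdots\geq\sigma_r$ be the Harder-Narasimhan slopes of $E$, each repeated according to the rank of the corresponding quotient. In positive characteristic we take instead the slopes of a sufficiently high Frobenius pull-back of $E$, divided by the degree of the Frobenius map.

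In characteristic zero, Wolfe \cite{Wol05} and Chen \cite{Che11} expressed the volume function of $\PP(E)$ in terms of the $\sigma_i$. Montero refined their result by computing the Newton-Okounkov bodies attached to \emph{linear flags}, which consist of a fiber followed by linear subspaces of it.

\begin{thm}[{\cite{Mon19}}]\label{thm:montero}
Assume that $k$ has characteristic zero, and let $Y_\bullet$ be a linear flag on $\PP(E)$. There is a permutation $w\in\mathfrak S_r$, given by the position of $Y_\bullet$ relative to the Harder-Narasimhan filtration, such that for $b>-\sigma_1$
$$\Delta_{Y_\bullet}(\xi+bf)=\Big\{(t,\alpha)\in\RR\times\Delta_{r-1}\;\Big|\;0\leq t\leq b+\sigma_{w(r)}+\sum_{i=1}^{r-1}(\sigma_{w(i)}-\sigma_{w(r)})\alpha_i\Big\},$$
where $\Delta_{r-1}\subseteq\RR^{r-1}$ is the standard simplex. In particular, the global Newton-Okounkov body of $\PP(E)$ is a rational polyhedral cone.
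\end{thm}

The closest later result that we know is due to Fan, Luo and Qu \cite{FLQ24}. For flag bundles in characteristic zero and string valuations on the generic fiber, they show that the concave transform of Boucksom and Chen \cite{BC11} is a linear function of the weight. Their computation of the height filtration was carried over to positive characteristic in \cite{CY24}.

We remove from Theorem \ref{thm:montero} the hypotheses on the characteristic, on the fiber, and on the linearity of the flag. Let $k$ be of any characteristic, and let $G$ be a smooth affine algebraic group such that
\begin{equation}\label{eq:star}\tag{$*$}
\text{a maximal torus of $G$ centralizes the unipotent radical of $G^0$.}
\end{equation}
Every reductive group, connected or not, has this property. Let $P\to C$ be a principal $G$-bundle, let $V$ be a normal projective $G$-variety of dimension $n$, and put $X=P\times^GV$. We fix $q\in C$ and a point of $P$ over $q$. This identifies $V$ with the fiber $F$ of $X$ over $q$, whose class we still denote by $f$. A linearized line bundle $L$ on $V$ induces a line bundle $\cL$ on $X$.

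Let $\nu\colon k(V)^*\to\ZZ^n$ be a valuation as in \S\ref{ss:NO}, for instance that of an admissible flag, and let $\hat\nu=(\ord_F,\nu)$ be the composite valuation on $X$. Every admissible flag on $X$ with $Y_1=F$ gives a valuation of this form. A rational cocharacter $\lambda$ of $G$ filters the spaces $\h^0(V,L^m)$ by weights. If $L$ is big, this filtration has a concave transform $\phi_{L,\lambda}\colon\Delta_\nu(L)\to\RR$ (see \S\ref{ss:transform}), whose definition involves neither $C$ nor $P$.

\begin{thma}
There is a rational cocharacter $\lambda$ of $G$ with the following property. For all $V$ and $\nu$, every big linearized line bundle $L$ on $V$ and every $b\in\QQ$, the class $\cL+bf$ is big if and only if $b+\max\phi_{L,\lambda}>0$, and in that case
$$\Delta_{\hat\nu}(\cL+bf)=\big\{(t,\alpha)\in\RR\times\Delta_\nu(L)\;\big|\;0\leq t\leq b+\phi_{L,\lambda}(\alpha)\big\}.$$
\end{thma}

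The cocharacter $\lambda$ is read off from the Harder-Narasimhan reduction of a Frobenius pull-back of $P$. The linear flags of a projective space are the flags fixed by a Borel subgroup, and this property accounts for the shape of the formula in Theorem \ref{thm:montero}.

\begin{thmb}
Suppose that $\nu$ is invariant under a Borel subgroup $B$ of $G^0$. Then $\lambda$ can be chosen in a maximal torus $T\subseteq B$, and
$$\phi_{L,\lambda}(\alpha)=\langle\chi_L+\omega(\alpha),\lambda\rangle.$$
Here $\chi_L$ is the character of $T$ on the fiber of $L$ at the center of $\nu$, and $\omega$ is the linear map sending $\nu(h)$ to the weight of $h$, for every $T$-eigenfunction $h\in k(V)^*$.

If moreover $G$ is connected and $\Pic(V)$ is finitely generated, then there is a rational linear isomorphism of global Newton-Okounkov bodies
$$\Delta_{\hat\nu}(X)\cong\Delta_\nu(V)\times\RR_{\geq0}^2.$$
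In particular, $\Delta_{\hat\nu}(X)$ is rational polyhedral if and only if $\Delta_\nu(V)$ is.
\end{thmb}

This gives Theorem \ref{thm:montero} in every characteristic, as well as explicit polytopes for all Grassmann and flag bundles of $E$ (Examples \ref{ex:proj} and \ref{ex:flag}).

It is natural to ask whether the polyhedrality in Theorem \ref{thm:montero} also holds for other flags. Non-polyhedral bodies are known on some particular varieties \cite{LM09,KLM12}. On projective bundles we obtain a classification. We call a flag \emph{fiberwise linear} if each of its members is a projective subbundle or a linear subspace of a fiber.

\begin{thmc}
Let $E$ be a vector bundle of rank $r\geq2$ on $C$. Consider the Newton-Okounkov bodies of big classes on $\PP(E)$ with respect to admissible flags.
\begin{enumerate}
\item The global body is rational polyhedral for all flags starting with a fiber if and only if $r\leq3$.
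\item The bodies are polytopes for all flags starting with a fiber if and only if $r\leq3$, or $r=4$ and $\sigma_2=\sigma_4$.
\item The bodies are polytopes for all flags if and only if $r=2$.
\item Assume that $\Pic^0(C)$ is not a torsion group. The bodies are polytopes for all fiberwise linear flags if and only if $r=2$, or $r=3$ and $\sigma_2=\sigma_3$.
\end{enumerate}
\end{thmc}

The assumption in (4) excludes only $C=\PP^1$ and $k=\overline{\mathbb F}_p$. We use it for the ``only if'' part, which we leave open in these two cases. Finally, our hypothesis on the group is optimal.

\begin{propd}\leavevmode
\begin{enumerate}
\item If a smooth affine group $G$ does not satisfy \eqref{eq:star}, then Theorem A fails for some principal $G$-bundle on $\PP^1$.
\item There is a Zariski locally trivial bundle over $\PP^1$, with smooth projective toric fiber, whose global Newton-Okounkov body is not polyhedral for any valuation.
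\end{enumerate}
\end{propd}

\subsubsection*{{\bf Outline of the article}} Notation is fixed in \S2. In \S3 we collect the facts that we need on Newton-Okounkov bodies, and we construct $\lambda$. Theorems A and B are proved in \S4, Theorem C in \S5, and Proposition D in \S6.

\section{Preliminaries}

Varieties are integral, and projective bundles parametrize quotients of rank one. The genus of $C$ is denoted by $g$.

\subsection{Fiber bundles} Principal bundles are locally trivial in the \'etale topology. A finite-dimensional $G$-module $W$ defines a vector bundle $P(W)$ on $C$, whose fiber at $q$ is $W$. Since $V$ is normal, it carries an ample linearized line bundle, and if $G$ is connected then every line bundle on $V$ has a linearizable power. The variety $X$ is normal and projective. If $\pi\colon X\to C$ is the projection, flat base change gives $\pi_*\cL^m=P(\h^0(V,L^m))$.

The case $X=\PP(E)$ corresponds to $G=\GL(E|_q)$ and $V=\PP(E|_q)$. In every characteristic, the nef cone of $\PP(E)$ is spanned by $f$ and $\xi-\sigma_rf$ \cite{BP14}.

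\subsection{Filtrations} A \emph{rational cocharacter} of $G$ is a rational multiple $\lambda$ of a cocharacter of a maximal torus. It grades every $G$-module $W$ by rational weights, and $W^{\geq c}$ denotes the sum of the weight spaces of weight at least $c\in\RR$. For a vector bundle $\cW$ on a curve, $\cW^{\geq c}$ denotes the largest member of the Harder-Narasimhan filtration all of whose slopes are at least $c$. A bundle is \emph{strongly semi-stable} if all its Frobenius pull-backs are semi-stable; in characteristic zero this just means semi-stable.

\section{Newton-Okounkov bodies and strong semi-stability}

\subsection{Newton-Okounkov bodies}\label{ss:NO}

By a \emph{valuation} on a projective variety $Z$ of dimension $d$ we mean a surjective valuation $\nu\colon k(Z)^*\to\ZZ^d$, trivial on $k$, where $\ZZ^d$ is ordered lexicographically. Its residue field is $k$, so its center is a closed point. A flag of subvarieties $Z\supseteq Y_1\supseteq\cdots\supseteq Y_d=\{p\}$ is \emph{admissible} if $Y_i$ has codimension $i$ and if $Z$ and all the $Y_i$ are smooth at $p$. Successive orders of vanishing along such a flag define a valuation.

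Sections of a line bundle are evaluated in a trivialization at the center of $\nu$. For a $\QQ$-line bundle $L$, the set $\Delta_\nu(L)$ is the closure of the set of points $\nu(s)/m$ with $m\geq1$ and $0\neq s\in\h^0(Z,L^m)$. The global body $\Delta_\nu(Z)\subseteq\RR^d\times\N^1(Z)_\RR$ is the closed convex cone spanned by the vectors $(\nu(s),[L])$, for all non-zero sections $s$ of all line bundles $L$. We use the following facts.\footnote{The field is assumed uncountable in \cite{LM09}. This is harmless, since the bodies are unchanged by an extension of $k$. The paper \cite{KLM12} is written over $\mathbb C$, but its proofs of (F3) and (F4) rest on Serre vanishing and Zariski decomposition and hold in any characteristic.}
\begin{itemize}
\item[(F1)] The set $\Delta_\nu(L)$ is compact and convex, of volume $\vol(L)/d!$. Hence it has non-empty interior exactly when $L$ is big \cite{LM09,KK12,Bo14}.
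\item[(F2)] The fiber of $\Delta_\nu(Z)$ over a big rational class $[L]$ is $\Delta_\nu(L)$, and the union of these fibers is dense in $\Delta_\nu(Z)$ \cite{LM09,Bo14}.
\item[(F3)] Let $Z$ be smooth and let $Y_\bullet$ be an admissible flag. If $L$ is big, the maximum of the first coordinate on $\Delta_{Y_\bullet}(L)$ is the largest $s$ such that $L-sY_1$ is pseudo-effective. If $L$ and $L-tY_1$ are ample, with $t\geq0$, the slice of $\Delta_{Y_\bullet}(L)$ at $\nu_1=t$ is the body of $(L-tY_1)|_{Y_1}$ for the induced flag \cite[Theo.~4.26]{LM09}, \cite[Prop.~3.1]{KLM12}.
\item[(F4)] On a smooth surface, the body of a big class with respect to an admissible flag is a polygon \cite[Theo.~B]{KLM12}.
\end{itemize}

\begin{lemma}\label{lem:bir}
Let $\psi\colon Z'\to Z$ be a birational morphism of projective varieties and let $L$ be ample on $Z$. Then $\Delta_\nu(\psi^*L)=\Delta_\nu(L)$. Consequently, if $U\subseteq\h^0(Z',M)$ is a base point free linear system which maps $Z'$ birationally onto its image, then the points $\nu(s)/l$, with $l\geq1$ and $0\neq s\in U^l$, are dense in $\Delta_\nu(M)$.
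\end{lemma}

\begin{proof}
We have $\Delta_\nu(L)\subseteq\Delta_\nu(\psi^*L)$, and the two bodies have the same positive volume. For the last assertion, let $Z$ be the image of $Z'$ in $\PP(U)$. Then $U^l=\h^0(Z,\OO_Z(l))$ for $l\gg0$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $\rho\colon Z'\to Z$ be a finite surjective purely inseparable morphism of normal projective varieties. Let $\nu'$ and $\nu$ be valuations on them such that $\nu'\circ\rho^*=\Phi\circ\nu$ for some $\Phi\in\GL_d(\QQ)$. Then $\Delta_{\nu'}(\rho^*L)=\Phi(\Delta_\nu(L))$ for every $L$.
\end{lemma}

\begin{proof}
Sections pull back, which gives one inclusion. Conversely, let $N=\deg\rho$ and let $s$ be a section of $\rho^*L^m$. Then $s^N$ is the pull-back of a rational section of $L^{mN}$, which is regular because $Z$ is normal.
\end{proof}

\subsection{The Harder-Narasimhan cocharacter}

We rely on two theorems about a principal bundle $P$ under a connected reductive group.
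\begin{itemize}
\item[(S1)] After a finite purely inseparable base change, $P$ has a reduction $P_Q$ to a parabolic subgroup $Q$ with the following properties. The induced bundle $P_M$ under the Levi quotient $M$ is strongly semi-stable, and each weight space of the radical of $M$ in $\operatorname{Lie}R_u(Q)$ defines a vector bundle of positive degree. See Behrend \cite[Theo.~7.3]{Beh95} and Langer \cite[Theo.~2.6, Def.~3.1, Theo.~5.1]{Lan05}.
\item[(S2)] If $P_M$ is a strongly semi-stable $M$-bundle and the radical of $M$ acts by scalars on $W$, then $P_M(W)$ is strongly semi-stable. See Ramanan and Ramanathan \cite[Theo.~3.18, Theo.~3.23]{RR84}.
\end{itemize}
For connected reductive groups in characteristic zero, the next statement can be found in \cite[\S5.1]{Sch15}, and we follow the same argument.

\begin{propo}\label{prop:cochar}
Assume \eqref{eq:star}. There exist a finite purely inseparable morphism $\rho\colon C'\to C$ of smooth curves, of some degree $N$, a parabolic subgroup $Q\subseteq G^0$ and a rational cocharacter $\lambda$ of $Q$ such that the following holds for every finite-dimensional $G$-module $W$. The subspaces $W^{\geq c}$ are $Q$-stable, the Harder-Narasimhan quotients of $\rho^*P(W)$ are strongly semi-stable, and
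$$(\rho^*P(W))^{\geq Nc}|_{q'}=W^{\geq c}\quad\text{for all }c\in\RR,$$
where $q'$ is the point of $C'$ over $q$.
\end{propo}

\begin{proof}
Changing the chosen point of $P$ over $q$ only conjugates $Q$ and $\lambda$, so we may choose this point freely.

Suppose first that $G$ is connected, with unipotent radical $U$. Apply (S1) to the induced $G/U$-bundle. We obtain $\rho$, a parabolic subgroup $\overline Q\subseteq G/U$ with a Levi subgroup $M$, and a reduction $P_Q$ of $\rho^*P$ to the preimage $Q$ of $\overline Q$. Take the point over $q'$ in $P_Q$. There is a unique rational cocharacter $\bar\lambda$ of the radical of $M$ such that
$$\deg P_M(\chi)=N\langle\chi,\bar\lambda\rangle\quad\text{for all characters $\chi$ of $M$}.$$
If $\bar\lambda$ acts on an $M$-module $W'$ with a single weight $c$, taking determinants shows that $P_M(W')$ has slope $Nc$. By (S1), $\bar\lambda$ is therefore positive on the roots of $R_u(\overline Q)$. Thus $\overline Q$ is the parabolic subgroup defined by $\bar\lambda$.

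Lift $\bar\lambda$ to a rational cocharacter $\lambda$ of $Q$. The subgroup of those $x\in G$ for which $\lim_{z\to0}\lambda(z)x\lambda(z)^{-1}$ exists preserves each $W^{\geq c}$, and it surjects onto $\overline Q$ \cite[\S2.1]{CGP15}. The group $U$ preserves $W^{\geq c}$ because it commutes with $\lambda$, by \eqref{eq:star}. Hence $Q$ preserves $W^{\geq c}$.

The composition factors of the $Q$-module $W^{\geq c}/W^{>c}$ are simple $M$-modules of weight $c$. By (S2), $P_Q(W^{\geq c}/W^{>c})$ is an iterated extension of strongly semi-stable bundles of slope $Nc$, so it is strongly semi-stable of that slope. The subbundles $P_Q(W^{\geq c})$ therefore form the Harder-Narasimhan filtration of $\rho^*P(W)$.

In general, $P$ reduces to $G^0$ on a connected \'etale cover $C_1\to C$. Apply the connected case on $C_1$ and divide the resulting cocharacter by the degree of the cover. The assertions descend to $C$, since Frobenius morphisms and Harder-Narasimhan filtrations commute with finite \'etale base change.
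\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $\cW$ be a vector bundle on $C$, let $z$ be a local parameter at $q$, and let $j\in\ZZ$. The image $I_j(\cW)$ of the map $\h^0(C,\cW(-jq))\to\cW|_q$, $s\mapsto(z^{-j}s)(q)$, satisfies
$$\cW^{\geq j+2g}|_q\subseteq I_j(\cW)\subseteq\cW^{\geq j}|_q.$$
\end{lemma}

\begin{proof}
All slopes of $\cW^{\geq j+2g}(-(j+1)q)$ exceed $2g-2$, so its first cohomology vanishes. This gives the first inclusion. All slopes of $(\cW/\cW^{\geq j})(-jq)$ are negative, so it has no non-zero sections. This gives the second.
\end{proof}

\section{Newton-Okounkov bodies on fiber bundles over curves}

\subsection{The concave transform}\label{ss:transform}

Let $L$ be a big linearized line bundle on $V$, and put $R_m=\h^0(V,L^m)$. The weights of $\lambda$ on $R_m$ are $O(m)$. Indeed, choose an ample linearized line bundle $A$ such that $A\otimes L^{-1}$ has a non-zero section, which we may take to be a $\lambda$-eigenvector. Its $m$-th power embeds $R_m$ in $\h^0(V,A^m)$, and the section ring of $A$ is finitely generated.

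Since $R_m^{\geq c}\cdot R_{m'}^{\geq c'}\subseteq R_{m+m'}^{\geq c+c'}$, the closure of the set
$$\big\{(c/m,\nu(s)/m)\;\big|\;m\geq1,\ c\in\RR,\ 0\neq s\in R_m^{\geq c}\big\}$$
is convex. It is therefore equal to $\{(t,\alpha)\in\RR\times\Delta_\nu(L)\mid t\leq\phi_{L,\lambda}(\alpha)\}$ for a unique bounded, concave and upper semi-continuous function $\phi_{L,\lambda}$. This is the concave transform of the weight filtration in the sense of \cite{BC11}.

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Let $\rho$, $N$ and $\lambda$ be as in Proposition \ref{prop:cochar}. Put $\phi=\phi_{L,\lambda}$ and $\Delta=\Delta_{\hat\nu}(\cL+bF)$, and let $K$ be the right-hand side of the formula.

\smallskip
\noindent\emph{Step 1. Removing the inseparable cover.} Pulling back to $X\times_CC'$ multiplies $b$, $\lambda$ and the first coordinate of $\hat\nu$ by $N$, and leaves the other coordinates unchanged. By Lemma \ref{lem:frob}, the sets $\Delta$ and $K$ are stretched in the same way. We may thus assume that $C'=C$.

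\smallskip
\noindent\emph{Step 2. The inclusion $\Delta\subseteq K$.} Suppose that $mb\in\ZZ$, and put $I_{m,j}=I_j(P(R_m))\subseteq R_m$. We have
$$\h^0(X,\cL^m(mbF))=\h^0(C,P(R_m)(mbq)).$$
Hence $(i,\alpha)\in\ZZ\times\ZZ^n$ is the value of a section of $\cL^m(mbF)$ if and only if $i\geq0$ and $\alpha=\nu(s)$ for some non-zero $s\in I_{m,i-mb}$. Proposition \ref{prop:cochar} and Lemma \ref{lem:sandwich} give
\begin{equation}\label{eq:sandwich}
R_m^{\geq j+2g}\subseteq I_{m,j}\subseteq R_m^{\geq j}.
\end{equation}
The second inclusion shows that $i/m-b\leq\phi(\alpha/m)$. Thus $\Delta\subseteq K$. If $b+\max\phi\leq0$, then $K$ lies in the hyperplane $t=0$, and $\cL+bf$ is not big.

\smallskip
\noindent\emph{Step 3. The inclusion $K\subseteq\Delta$.} Suppose that $b+\max\phi>0$. Let $0\neq s\in R_m^{\geq c}$, and let $t$ be a rational number with $0\leq t<b+c/m$. For $l$ large and divisible we have $lc\geq lm(t-b)+2g$, so $s^l\in I_{lm,lm(t-b)}$ by \eqref{eq:sandwich}. Therefore $(t,\nu(s)/m)\in\Delta$. By the definition of $\phi$, every point of $K$ with $t>0$ is a limit of points of this form. The points with $t>0$ are dense in $K$, because $K$ is convex and contains one of them. Hence $K=\Delta$.

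Finally, the function $b+\phi$ is concave, bounded, and positive at some point. It is thus positive on a non-empty open subset of $\Delta_\nu(L)$. So $K$ has non-empty interior, and $\cL+bf$ is big by (F1).
\end{proof}

The first half of the next proof uses the compatibility between invariant valuations and weights, which goes back to Okounkov \cite{Ok96}.

\begin{proof}[Proof of Theorem B]
Any two Borel subgroups of $G^0$ contain a common maximal torus. Hence $B\cap Q$ contains a maximal torus $T$ of $G^0$. Conjugating $\lambda$ by an element of $Q$ does not change the subspaces $W^{\geq c}$, so we may assume that $\lambda$ lies in $T$.

As $\nu$ is $T$-invariant, $T$ fixes its center $x$ and acts on each of the lines $\{\nu\geq\alpha\}/\{\nu>\alpha\}$ attached to $k(V)$. Let $\omega(\alpha)$ be the character of this action. It is additive in $\alpha$. It is an algebraic character, because every $\alpha$ is a difference of two values of $\nu$ on the finite-dimensional $T$-module of sections of some ample linearized line bundle. Writing an eigenvector $s\in R_m$ in a local generator of $L$ at $x$, we see that its weight is
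$$m\chi_L+\omega(\nu(s)).$$
In particular, eigenvectors of distinct weights in $R_m$ have distinct values. The value of any $s\in R_m$ is thus the value of one of its weight components. It follows that a value $\alpha$ of $\nu$ on $R_m$ is attained on $R_m^{\geq c}$ if and only if $\langle m\chi_L+\omega(\alpha),\lambda\rangle\geq c$. This proves the formula for $\phi_{L,\lambda}$.

Now let $G$ be connected and $\Pic(V)$ finitely generated. Then algebraically trivial line bundles on $V$ are trivial, and numerically trivial ones are torsion. Choose linearized line bundles $L_1,\ldots,L_\ell$ whose classes form a basis of $\N^1(V)_\QQ$. Every line bundle on $X$ has a power which becomes trivial on $F$ after a twist by powers of the $\cL_i$. A line bundle which is trivial on $F$ is trivial on all fibers, as one sees by pulling it back to $P\times V$ and using that $P$ is connected. It therefore comes from $C$. Hence $\cL_1,\ldots,\cL_\ell,f$ form a basis of $\N^1(X)_\QQ$.

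Extend $\cL$ and $\chi_L$ linearly to real combinations $L$ of the $L_i$. The map
$$(t,\alpha,\cL+bf)\longmapsto\big((\alpha,[L]),\ t,\ b+\langle\chi_L+\omega(\alpha),\lambda\rangle-t\big)$$
is a rational linear isomorphism. If $\cL+bf$ is big then so is $L$, by restriction to a general fiber. By Theorem A and (F2), our map sends a dense subset of $\Delta_{\hat\nu}(X)$ onto a dense subset of $\Delta_\nu(V)\times\RR^2_{\geq0}$. Both cones are closed, and the result follows.
\end{proof}

\begin{exmp}[Projective bundles]\label{ex:proj}
Let $X=\PP(E)$. The weights of $\lambda$ on $E|_q$ are $\sigma_1,\ldots,\sigma_r$. Given a linear flag, the torus $T$ provides a basis $x_1,\ldots,x_r$ of $E|_q$ and a permutation $w$ such that $x_i$ has weight $\sigma_i$ and $Y_{i+1}=\{x_{w(1)}=\cdots=x_{w(i)}=0\}$. Then $\chi_{\OO(1)}$ is the weight of $x_{w(r)}$, and $\omega(\vec e_i)$ is the weight of $x_{w(i)}/x_{w(r)}$. We recover Theorem \ref{thm:montero}, with no restriction on $k$.
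\end{exmp}

\begin{exmp}[Flag bundles]\label{ex:flag}
Let $X$ be a partial flag bundle of $E$, and let $L$ be the ample line bundle on $V$ attached to a partition $\gamma$. Fix a Borel subgroup of $\GL(E|_q)$ and order a basis as above, say $x_{w(1)},\ldots,x_{w(r)}$, so that this subgroup preserves the span of $x_{w(j)},\ldots,x_{w(r)}$ for each $j$. Let $(x_{ij})$ be a matrix of variables whose rows are copies of this basis.

Sections of $L^m$ are polynomials in the top-justified minors of $(x_{ij})$. For the lexicographic order $x_{11}>x_{12}>\cdots>x_{21}>\cdots$, their leading exponents are the arrays $(u_{ij})$ which count the entries equal to $j$ in row $i$ of a semi-standard tableau of shape $m\gamma$ \cite[Ch.~14]{MS05}. The opposite of the leading exponent defines a Borel invariant valuation. Up to an affine change of coordinates, its body is the Gelfand-Tsetlin polytope $\operatorname{GT}(\gamma)$, written in the coordinates $u_{ij}$. Hence, in every characteristic, $\Delta_{\hat\nu}(\cL+bf)$ is identified with
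$$\Big\{(t,u)\in\RR\times\operatorname{GT}(\gamma)\;\Big|\;0\leq t\leq b+\sum_{i,j}\sigma_{w(j)}u_{ij}\Big\}.$$
The inequalities defining $\operatorname{GT}(\gamma)$ are linear in $(u,\gamma)$, so the global body is rational polyhedral.
\end{exmp}

\section{Arbitrary flags on projective bundles}

\subsection{Some reductions}

Choose coordinates $x_1,\ldots,x_r$ on $F\cong\PP^{r-1}$ of weights $\sigma_1,\ldots,\sigma_r$. For a non-zero form $h$, let $\wt(h)$ be the smallest weight of a monomial of $h$. This function is additive on products.

Let $Y_\bullet$ be a flag with $Y_1=F$, and let $\nu$ be the valuation of the induced flag on $F$. Let $\cK$ be the closed convex cone spanned by the vectors $(\deg h,c,\nu(h))$, where $h$ is a non-zero form and $c\leq\wt(h)$. By Theorem A and (F2),
\begin{equation}\label{eq:K}
\Delta_{Y_\bullet}(\PP(E))=\{(t,\alpha,a\xi+bf)\mid t\geq0,\ (a,t-b,\alpha)\in\cK\}\cong\RR_{\geq0}\times\cK.
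\end{equation}
Let $h_0$ be the equation of $Y_2$ in $F$, and let $d$ be its degree. Factoring out powers of $h_0$, we get
\begin{equation}\label{eq:K0}
\cK=\RR_{\geq0}\cdot(d,\wt(h_0),\vec e_1)+\cK_0,
\end{equation}
where $\cK_0$ is defined like $\cK$, using only the forms that do not vanish on $Y_2$. In particular, $\cK_0$ is the face of $\cK$ on which the order along $Y_2$ is zero.

To construct flags we use the following remark. If $\psi$ is a finite morphism whose fiber through $p$ is the reduced point $p$, then $\psi$ is a closed immersion over a neighborhood of $\psi(p)$. So it sends admissible flags at $p$ to admissible flags on its image. For example, let $Z$ be a smooth projective variety of dimension $n$ embedded in a projective space. A general linear projection $Z\to\PP^{n+1}$ has this property at a given point $p$, because its center misses the cone over $Z$ with vertex $p$.

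\subsection{The polyhedral cases}

\begin{propo}\label{prop:three}
If $r=3$ and $Y_1$ is a fiber, then $\Delta_{Y_\bullet}(\PP(E))$ is rational polyhedral.
\end{propo}

\begin{proof}
By Example \ref{ex:proj} we may assume that $d\geq2$, so that no $x_i$ vanishes identically on the curve $Y_2$. Let $\Gamma$ be the normalization of $Y_2$, and let $Y_3=\{p\}$. For $a\geq0$, $c\leq a\sigma_1$ and $y\in\Gamma$, put
\begin{align*}
\Pi(a,c)&=\Big\{u\in\RR^3_{\geq0}\;\Big|\;\sum u_i=a,\ \sum\sigma_iu_i\geq c\Big\},\\
m_y(a,c)&=\min_{u\in\Pi(a,c)}\ \sum u_i\ord_y(x_i).
\end{align*}
The functions $m_y$ are convex and rational piecewise linear, and all but finitely many of them are zero. By \eqref{eq:K} and \eqref{eq:K0}, it is enough to prove that
$$\cK_0=\Big\{(a,c,0,\beta)\;\Big|\;a\geq0,\ c\leq a\sigma_1,\ m_p(a,c)\leq\beta\leq ad-\sum_{y\neq p}m_y(a,c)\Big\}.$$
A form of degree $a$ and weight at least $c$ vanishes to order at least $m_y(a,c)$ at each $y$. If it is non-zero on $\Gamma$, it has $ad$ zeros there. This gives the inclusion from left to right.

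Conversely, by density it suffices to treat rational pairs $(a,c)$ with $a>0$ and $c<a\sigma_1$. After scaling, $\Pi(a,c)$ has integral vertices and contains the exponents of the three monomials $x_1^{a-1}x_i$. The monomials with exponents in $\Pi(a,c)$ then generate the line bundle $M=\OO_\Gamma(a)(-\sum_ym_y(a,c)y)$ and map $\Gamma$ birationally. The body of $M$ is $[0,\deg M]$. By Lemma \ref{lem:bir}, $\cK_0$ contains $(a,c,0,\beta)$ whenever $0\leq\beta-m_p(a,c)\leq\deg M$, as required.
\end{proof}

\begin{propo}\label{prop:four}
If $r=4$, $\sigma_2=\sigma_4$ and $Y_1$ is a fiber, then $\Delta_{Y_\bullet}(\PP(E))$ is polyhedral.
\end{propo}

\begin{proof}
A form $h$ which is not divisible by $x_1$ has weight $\sigma_4\deg h$. Hence $\cK$ is spanned by $(0,-1,0)$, by $(1,\sigma_1,\nu(x_1))$ and by $\{(1,\sigma_4)\}\times\Delta_\nu(\OO_F(1))$. The body $\Delta_\nu(\OO_F(1))$ is the convex hull of $\vec e_1/d$ and of the body of $\OO_{Y_2}(1)$, placed in the first coordinate hyperplane. The latter body is a polygon, by Lemma \ref{lem:bir} and by (F4) applied to a resolution of $Y_2$.
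\end{proof}

\begin{propo}\label{prop:horizontal}
Suppose that $r=2$, or that $r=3$, $\sigma_2=\sigma_3$ and $Y_1$ is a projective subbundle. Then $\Delta_{Y_\bullet}(\PP(E))$ is rational polyhedral.
\end{propo}

\begin{proof}
In both cases $\sigma_2=\sigma_r$. We first show that at most one prime divisor on $\PP(E)$ is not nef. A purely inseparable base change is a homeomorphism, so for this purpose we may assume that $C'=C$. The equation of an effective divisor of class $a\xi-cf$ takes its values in $(S^aE)^{\geq c}$. If $c>a\sigma_r$, this subbundle is zero when $\sigma_1=\sigma_r$. Otherwise it lies in $E_1\cdot S^{a-1}E$, where $E_1=E^{\geq\sigma_1}$ has rank one, and the divisor contains $\PP(E/E_1)$.

It follows that $\Delta_{Y_\bullet}(\PP(E))$ is spanned by the vector of $Y_1$, by the vector of the non-nef prime divisor if there is one, and by the cone
$$\{(0,\alpha,\eta)\mid\eta\text{ is nef and }(\alpha,\eta|_{Y_1})\in\Delta_{Y_\bullet}(Y_1)\}.$$
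Indeed, this cone contains the vectors of all the other prime divisors, and it lies in the global body by (F3). So it suffices to know that $\Delta_{Y_\bullet}(Y_1)$ is rational polyhedral. This is clear when $Y_1$ is a curve, which settles the case $r=2$. When $Y_1$ is a ruled surface, it follows from the case $r=2$.
\end{proof}

\subsection{The non-polyhedral cases}

Fix an elliptic curve $C_0$ and put $A=C_0\times C_0$. Let $f_1,f_2$ be fibers of the two projections, and let $\delta$ be the diagonal. A class on $A$ is pseudo-effective if and only if it is nef, if and only if its square and its degree against an ample class are non-negative. The use of this round cone in the next proof is taken from \cite[\S3]{KLM12}.

\begin{propo}\label{prop:round}
If $r\geq3$, some ample class on $\PP(E)$ has a body which is not a polytope. If $r\geq5$, the flag can be chosen to start with a fiber.
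\end{propo}

\begin{proof}
Suppose first that $r=3$. Choose a smooth very ample curve $\widetilde C\subseteq C\times C_0$ whose projection to $C$ is \'etale at some point $c$. The surface $S=\widetilde C\times C_0$ comes with a morphism $\theta\colon S\to C$ and a finite morphism $\gamma\colon S\to A$. The curve $Y=\gamma^*\delta$ is the graph of $\widetilde C\to C_0$. Let $p$ be its point over $c$.

Fix a basis $v_1,v_2,v_3$ of $E|_{\theta(p)}$, and let $M=\gamma^*\OO_A(l(f_1+f_2))$. For $l\gg0$, the sheaf of homomorphisms $\theta^*E\to M$ which kill $v_1$ and $v_2$ at $p$ is globally generated. By a dimension count, a general such homomorphism is surjective, and the images of $v_1,v_2$ on the curve $\theta^{-1}(\theta(p))$ cut out the reduced point $p$. It defines a morphism $\psi\colon S\to\PP(E)$, which is finite since $M$ is ample, and whose fiber through $p$ is the reduced point $p$. We take the flag $Y_1=\psi(S)$, $Y_2=\psi(Y)$, $Y_3=\{\psi(p)\}$.

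Let $\eta$ be an ample class which is not proportional to $[Y_1]$. Since $\psi^*f$ is a positive multiple of $\gamma^*f_1$, we have
$$\psi^*(\eta-tY_1)=\gamma^*(x(t)f_1+y(t)f_2),$$
where $(x(t),y(t))$ runs along a line that misses the origin. Now $(xf_1+yf_2-s\delta)^2=2xy-2s(x+y)$. By (F3) and Lemma \ref{lem:bir}, for small rational $t\geq0$ the maximum of $\nu_2$ on the slice $\nu_1=t$ of $\Delta_{Y_\bullet}(\eta)$ is $x(t)y(t)/(x(t)+y(t))$. This function is strictly concave, so the body is not a polytope.

If $r>3$, we begin the flag with projective subbundles down to dimension three, and continue it as above. By (F3), the body of a general ample class has a face which is not a polytope.

Finally let $r\geq5$. The case $r=3$ provides a smooth threefold $Z$, an admissible flag on it, and a very ample line bundle whose body is not a polytope. Embed $Z$ by this line bundle and project it generally to a linear subspace $\PP^4\subseteq F$. Take the flag formed by $F$, by linear subspaces down to $\PP^4$, by the image of $Z$, and by the image of the flag on $Z$. By (F3) and Lemma \ref{lem:bir}, the given body is a face of $\Delta_{Y_\bullet}(\xi+bf)$ whenever $\xi+bf$ is ample.
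\end{proof}

In the remaining cases, the body becomes curved at the point where a base locus of codimension at least two appears. The next lemma measures this effect. A tangency argument of the same kind is used in \cite{Rab19} to produce non-polyhedral nef cones.

\begin{lemma}\label{lem:tangent}
Let $S$ be a smooth projective surface, $D$ a nef real class with $D^2=0$, and $Y$ a curve with $D\cdot Y>0$.
\begin{enumerate}
\item Let $\mu\colon\widetilde S\to S$ be a birational morphism from a smooth projective surface, and let $\cE$ be an exceptional $\QQ$-divisor. There is $c>0$ such that $\mu^*(D+cu^2Y)-u\cE$ is big for all small $u>0$.
\item Let $y\in S$ lie on no irreducible curve orthogonal to $D$, and let $\mu$ be the blow-up of $y$, with exceptional curve $e_y$. If $u>0$ and $\mu^*(D+\varepsilon Y)-ue_y$ is pseudo-effective, then $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
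In (1), the square of the class is $u^2(2cD\cdot Y+\cE^2)+c^2u^4Y^2$. This is positive for $c$ large and $u$ small. The class also has positive degree against the pull-back of an ample class, so it is big.

In (2), intersecting with $\mu^*D$ gives $\varepsilon\geq0$. Suppose that $\varepsilon=0$, and let $\mu^*D-ue_y=D_++D_-$ be the Zariski decomposition. The nef part $D_+$ and all the components of $D_-$ are orthogonal to $\mu^*D$. By the Hodge index theorem, $D_+$ is a multiple of $\mu^*D$. By assumption, each component of $D_-$ is equal to $e_y$ or disjoint from it. Hence $u=(\mu^*D-ue_y)\cdot e_y=D_-\cdot e_y\leq0$, which is absurd.
\end{proof}

\begin{propo}\label{prop:rank4}
Let $r=4$. There is a flag starting with a fiber whose global body is not rational polyhedral. If $\sigma_2>\sigma_4$, the flag can be chosen so that the body of no ample rational class is a polytope.
\end{propo}

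\begin{proof}
Let $\psi\colon A\to F\cong\PP^3$ be a general projection of the embedding given by $H=3f_1+6f_2$. Let $Y$ be a general member of the very ample system $|3(f_1+f_2+\delta)|$, and let $p$ be a general point of $Y$. Take the flag $F\supseteq\psi(A)\supseteq\psi(Y)\supseteq\{\psi(p)\}$, and let $\Delta$ be the body of an ample rational class $\xi+bf$.

We have $(H-sY)^2=18(3s^2-6s+2)$. By (F3) and Lemma \ref{lem:bir}, the maximum of $\nu_3$ on the face $\nu_1=\nu_2=0$ of $\Delta$ is the irrational number $s_0=1-1/\sqrt3$. This proves the first assertion. The class $D=H-s_0Y$ is nef with $D^2=0$. No curve is orthogonal to it, since $Y$ is ample and $s_0$ is irrational.

Suppose now that $\sigma_2>\sigma_4$. The linear subspace $\Lambda\subseteq F$ defined by the $x_i$ with $\sigma_i>\sigma_4$ is a point or a line. After composing $\psi$ with an automorphism of $F$, we may assume that $\psi^{-1}(\Lambda)$ is finite and contains a point $y$. We choose $Y$ disjoint from $\psi^{-1}(\Lambda)$. For small $u>0$, let $s(u)$ be the maximum of $\nu_3$ on
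$$\Delta\cap\{\nu_1=b+\sigma_4+u,\ \nu_2=0\}.$$
By \eqref{eq:K} and \eqref{eq:K0}, it is the largest $s$ such that $\cK_0$ contains a vector $(1,\sigma_4+u,0,s,\beta)$.

A form of degree $m$ and weight at least $c$ vanishes along $\Lambda$ to order at least $(c-m\sigma_4)/(\sigma_1-\sigma_4)$. Pulling such forms back to $A$ and passing to the limit, we find that
$$\mu^*(H-s(u)Y)-\frac{u}{\sigma_1-\sigma_4}\,e_y$$
is pseudo-effective on the blow-up of $y$. Lemma \ref{lem:tangent}(2) gives $s(u)<s_0$.

For a lower bound, let $\tau$ be the smallest positive number among the $\sigma_i-\sigma_4$. Let $\mu\colon\widetilde A\to A$ be a sequence of blow-ups over $\psi^{-1}(\Lambda)$ on which the ideal $I_\Lambda$ of $\Lambda$ generates an invertible ideal $\OO(-\cE)$. Let $u\in(0,\tau)$ be rational, and choose $m$ so that $j=mu/\tau$ is an integer. The forms of degree $m$ in $I_\Lambda^j$ have weight at least $m(\sigma_4+u)$. Since $j<m$, they define a base point free subsystem of $|m\mu^*H-j\cE|$ which maps $\widetilde A$ birationally. By Lemma \ref{lem:bir} and (F3), we have $s(u)\geq s$ whenever $\mu^*(H-sY)-(u/\tau)\cE$ is big. Lemma \ref{lem:tangent}(1) now gives a constant $c$ such that
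$$0<s_0-s(u)\leq cu^2$$
for all small rational $u>0$. No piecewise linear function satisfies these inequalities, so $\Delta$ is not a polytope.
\end{proof}

\begin{propo}\label{prop:fiberwise}
Assume that $\Pic^0(C)$ is not a torsion group. Suppose that $r\geq4$, or that $r=3$ and $\sigma_2>\sigma_3$. For every ample rational class $\eta=\xi+bf$ there is a fiberwise linear flag such that $\Delta_{Y_\bullet}(\eta)$ is not a polytope.
\end{propo}

\begin{proof}
If $r\geq4$ and $M$ is a line bundle of large degree, a general homomorphism from $E$ to $E'=M\oplus M\oplus M(-q)$ is surjective. Join $\PP(E)$ to $\PP(E')$ by a chain of projective subbundles. By (F3) it suffices to treat $E'$. So we assume that $r=3$ and $\sigma_2>\sigma_3$.

\smallskip
\noindent\emph{Step 1. The flag.} Let $E_2\subseteq\rho^*E$ be the member of rank two of the Harder-Narasimhan filtration. Let $\Sigma\subseteq\PP(E)$ be the image of the section $\PP(\rho^*E/E_2)$. It meets each fiber in one point.

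Let $J\in\Pic^0(C)$ have infinite order, and put $S=\PP(\OO_C\oplus J)$. The tautological class $D$ of $S$ is nef with $D^2=0$, and it is the class of both sections given by the splitting. These are the only irreducible curves orthogonal to $D$. Indeed, any other one would be disjoint from both sections, so $J$ would become trivial on a finite cover of $C$ and would be torsion.

Take a general homomorphism $E\to(\OO_C\oplus J)\otimes M$ with prescribed surjective values at $q$ and at one other point, where $\deg M\gg0$. It is surjective, so it embeds $S$ in $\PP(E)$ with class $\xi+b_1f$, where $b_1=2\deg M-\deg E>b$. We prescribe the two values so that the fiber $Y$ of $S$ over $q$ misses $\Sigma$, and so that $S\cap\Sigma$ contains a point $y$ outside the two sections. The set $S\cap\Sigma$ is then finite. Take $Y_1=S$, $Y_2=Y$, and any point $Y_3$ of $Y$. By Lemma \ref{lem:frob}, base change to $C'$ only rescales $\nu_2$. Since $\rho^*J$ still has infinite order, we may assume that $C'=C$.

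Put $\kappa=b_1+\sigma_3$ and $t_0=(b+\sigma_3)/\kappa\in(0,1)$. Then
$$\eta_t:=\eta-t[S]=(1-t)(\xi-\sigma_3f)-\kappa(t-t_0)f,\qquad\eta_t|_S=(1-t)D+s_0(t)Y,$$
where $s_0$ is an affine function. Let $s(t)$ be the maximum of $\nu_2$ on the slice $\nu_1=t$ of $\Delta_{Y_\bullet}(\eta)$. As before, it suffices to show that $s_0(t_0+u)-s(t_0+u)$ is positive and $O(u^2)$ for small rational $u>0$.

\smallskip
\noindent\emph{Step 2. The upper bound.} By Proposition \ref{prop:cochar}, applied at every point of $C$, the subbundle $(S^aE)^{\geq c}$ consists of forms vanishing along $\Sigma$ to order at least $(c-a\sigma_3)/(\sigma_1-\sigma_3)$. So an effective $\QQ$-divisor of class $\eta_t$ has multiplicity at least $\kappa(t-t_0)/(\sigma_1-\sigma_3)$ at $y$. Restricting to $S$ and passing to the limit, we find that
$$\mu^*(\eta_t|_S-s(t)Y)-\frac{\kappa(t-t_0)}{\sigma_1-\sigma_3}\,e_y$$
is pseudo-effective. Lemma \ref{lem:tangent}(2) gives $s(t_0+u)<s_0(t_0+u)$.

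\smallskip
\noindent\emph{Step 3. The lower bound.} Fix a rational $t_1>t_0$ such that $\eta_{t_1}$ is a positive multiple of $\xi-cf$ with $c<\sigma_2$. The minimal slope of $S^mE_2$ is $m\sigma_2$. Hence, for $m$ large and divisible, its twist by any line bundle of degree $-mc$ is globally generated. The base locus of some multiple $m_1\eta_{t_1}$ is therefore contained in $\Sigma$. Let $\mu\colon\widetilde S\to S$ be a sequence of blow-ups over $S\cap\Sigma$ on which its base ideal generates an invertible ideal $\OO(-m_1\cE)$. Write
$$\eta_{t_0+u}=\theta\,\eta_{t_1}+(1-\theta)\,\eta_{t_0-u},\qquad\theta=\frac{2u}{t_1-t_0+u}=O(u).$$
The class $\eta_{t_0-u}$ is ample. So products of sections of large divisible multiples of the two summands define a base point free system on $\widetilde S$, which maps $\widetilde S$ birationally and whose class is a multiple of $\mu^*(\eta_{t_0+u}|_S)-\theta\cE$. Lemma \ref{lem:bir}, (F3) and Lemma \ref{lem:tangent}(1) give $s(t_0+u)\geq s_0(t_0+u)-O(u^2)$.
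\end{proof}

\begin{proof}[Proof of Theorem C]
The ``if'' parts follow from Propositions \ref{prop:three}, \ref{prop:four} and \ref{prop:horizontal}. The ``only if'' parts of (1) and (2) follow from Proposition \ref{prop:rank4} for $r=4$ and from Proposition \ref{prop:round} for $r\geq5$. That of (3) is Proposition \ref{prop:round}, and that of (4) is Proposition \ref{prop:fiberwise}.
\end{proof}

\section{Other structure groups}

\begin{proof}[Proof of Proposition D(1)]
Let $U$ be the unipotent radical of $G^0$, and let $\gamma$ be a cocharacter which does not centralize $U$. After replacing $\gamma$ by its inverse if necessary, the elements of $U$ contracted by $\gamma$ to the identity form a non-trivial smooth connected group \cite[\S2.1]{CGP15}. Its semi-direct product with $\mathbb G_m$ is connected and solvable, so it has a normal subgroup isomorphic to $\mathbb G_a$. We get an embedding $u\colon\mathbb G_a\to U$ with $\gamma(t)u(z)\gamma(t)^{-1}=u(t^dz)$ for some $d>0$.

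The line bundle $\OO(-2)$ and a non-zero class $\epsilon\in\h^1(\PP^1,\OO(-2d))$ define a principal $\mathbb G_a\rtimes\mathbb G_m$-bundle on $\PP^1$, hence a $G$-bundle $P$. Let $W$ be a faithful $G$-module, with $\gamma$-weight spaces $W_j$. The subspaces $W_{\geq j}$ define a filtration of $P(W)$ whose graded bundle is $\cW=\bigoplus_jW_j\otimes\OO(-2j)$. The group $U$ acts trivially on the semi-simplification $W'$ of $W$, so $P(W')\cong\cW$.

On $W$ we can write $u(z)=1+z^i\Theta+O(z^{i+1})$ with $i\geq1$ and $\Theta\neq0$. As $u$ is a homomorphism, $i$ is $1$ or a power of the characteristic. Hence the class $\epsilon^i\in\h^1(\PP^1,\OO(-2di))$ is defined, and it is non-zero, as one sees in the monomial basis of \v{C}ech cohomology. Choose $j$ and $v\in W_j$ such that $\Theta v\in W_{j+di}$ is non-zero. The obstruction to lifting the section $v$ of $W_j\otimes\OO$ to the bundle associated with $W_{\geq j}/W_{>j+di}$, twisted by $\OO(2j)$, is $\Theta v\otimes\epsilon^i\neq0$. Therefore $h^0(P(W)(2j))<h^0(\cW(2j))$, and the bundles $P(W)$ and $P(W')$ have different splitting types.

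Suppose that some $\lambda$ satisfies the conclusion of Theorem A. Apply it to $V=\PP(W)$, with a linear flag and $b\gg0$. The computation of Example \ref{ex:proj} is valid for any rational cocharacter of $\GL(W)$. So the heights of the body over the vertices of $\Delta_{r-1}$, minus $b$, are the weights of $\lambda$ on $W$. By the same example, they are also the degrees of the summands of $P(W)$. The same holds for $W'$. But $\lambda$ has the same weights on $W$ and on $W'$, a contradiction.
\end{proof}

For the second part we place the pseudo-effective cone of a blown-up plane inside that of the bundle, in the spirit of \cite{GHPS12}.

\begin{proof}[Proof of Proposition D(2)]
Let $S$ be the blow-up of $\PP^2$ at the base points $p_1,\ldots,p_9$ of a general pencil of cubics. Write $H$ for the class of a line and $e_i$ for the exceptional classes. It is classical that $S$ contains infinitely many $(-1)$-curves, so its pseudo-effective cone is not polyhedral.

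Evaluating linear forms at lifts of the $p_i$ gives an injection $\OO^3\to\OO^9$ of trivial bundles on $\PP^1$. Map $\OO(-1)^7$ onto a complementary summand $\OO^6$. We obtain a surjection
$$E=\OO^3\oplus\OO(-1)^7\longrightarrow\OO^9.$$
Its components define nine sections of $\PP(E)$ which are linearly independent in every fiber. The first three coordinates of the $i$-th section are those of $p_i$. Let $X$ be the blow-up of $\PP(E)$ along these sections, with exceptional divisors $\cE_i$. Then $X\to\PP^1$ is Zariski locally trivial. Its fiber is the blow-up of $\PP^9$ at nine coordinate points, which is smooth and toric.

We claim that $a\xi-\sum m_i\cE_i$ is pseudo-effective on $X$ if and only if $aH-\sum m_ie_i$ is pseudo-effective on $S$. A ternary form with multiplicity at least $m_i$ at $p_i$ has multiplicity at least $m_i$ along the $i$-th section, which gives the ``if'' part.

Conversely, write $a\xi-\sum m_i\cE_i$ as a limit of classes $\frac1l(a'\xi+b'f-\sum m_i'\cE_i)$, where the class in parentheses is integral and has a non-zero section. On a general fiber, this section is a non-zero form of degree $a'$ whose degree $j$ in the last seven variables satisfies $0\leq j\leq b'$. Take a non-zero coefficient of a monomial of degree $j$ in these variables. It is a ternary form of degree $a'-j$. It is also a Hasse derivative of order $j$ of the original form, so it has multiplicity at least $m_i'-j$ at $p_i$. Thus $(a'-j)H-\sum(m_i'-j)e_i$ is effective. Since $b'/l$ tends to zero, so does $j/l$, and the claim follows.

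The pseudo-effective cone of $X$ is therefore not polyhedral. If a global Newton-Okounkov body of $X$ were polyhedral, its image in $\N^1(X)_\RR$ would be a closed polyhedral cone lying between the big cone and the pseudo-effective cone. It would then equal the latter, which is impossible.
\end{proof}

\begin{thebibliography}{GHPS12}

\bibitem[Beh95]{Beh95} K.~Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem[BP14]{BP14} I.~Biswas and A.~J.~Parameswaran, \emph{Nef cone of flag bundles over a curve}, Kyoto J. Math. 54 (2014).

\bibitem[Bo14]{Bo14} S.~Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Exp. 1059, Ast\'erisque 361 (2014).

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem[Che11]{Che11} H.~Chen, \emph{Computing the volume function on a projective bundle over a curve}, RIMS K\^oky\^uroku 1745 (2011).

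\bibitem[CY24]{CY24} Y.~Chen and H.~Yuan, \emph{Geometric height on flag varieties in positive characteristic}, arXiv:2412.10393.

\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[FLQ24]{FLQ24} Y.~Fan, W.~Luo and B.~Qu, \emph{Arakelov geometry on flag varieties over function fields and related topics}, arXiv:2403.06808.

\bibitem[GHPS12]{GHPS12} J.~Gonz\'alez, M.~Hering, S.~Payne and H.~S\"u\ss, \emph{Cox rings and pseudoeffective cones of projectivized toric vector bundles}, Algebra Number Theory 6 (2012).

\bibitem[KK12]{KK12} K.~Kaveh and A.~G.~Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem[KLM12]{KLM12} A.~K\"uronya, V.~Lozovanu and C.~Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. 229 (2012).

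\bibitem[Lan05]{Lan05} A.~Langer, \emph{Semistable principal $G$-bundles in positive characteristic}, Duke Math. J. 128 (2005); numbering as in arXiv:math/0312260.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[MS05]{MS05} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[Mon19]{Mon19} P.~Montero, \emph{Newton-Okounkov bodies on projective bundles over curves}, Math. Z. 291 (2019); arXiv:1703.06828.

\bibitem[Ok96]{Ok96} A.~Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).

\bibitem[Rab19]{Rab19} A.~Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[RR84]{RR84} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).

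\bibitem[Sch15]{Sch15} S.~Schieder, \emph{The Harder-Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015).

\bibitem[Wol05]{Wol05} A.~Wolfe, \emph{Asymptotic invariants of graded systems of ideals and linear systems on projective bundles}, Ph.D. thesis, University of Michigan, 2005.

\end{thebibliography}

\end{document}
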